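\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
\newtheorem*{out*}{Outline}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\qm}{\operatorname{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HHH}{\operatorname{H}}
\newcommand{\Mon}{\operatorname{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
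\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}

\begin{document}

\title{Stable commutator length on free $\Q$-groups\\ via monomial matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give elementary proofs of Fournier-Facio's theorems on free $\Q$-groups: the underlying free group embeds isometrically for stable commutator length, only the identity has vanishing stable commutator length, and in the non-abelian case the homogeneous quasimorphisms form an infinite-dimensional space modulo homomorphisms. The idea is to realise roots as monomial matrices. Quasimorphisms then extend by averaging over the entries, and the isometry comes from counting the entries. The same argument applies to the completions of all torsion-free CSA groups, with no restriction on the rank of centralisers.
\end{abstract}

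\section{Introduction}

The \emph{defect} of a real-valued function $\varphi$ on a group $G$ is
\[D(\varphi) \coloneqq \sup_{g,h \in G} |\varphi(gh) - \varphi(g) - \varphi(h)|,\]
and functions of finite defect are called \emph{quasimorphisms}. Those that restrict to homomorphisms on cyclic subgroups are called \emph{homogeneous}. They form a vector space $\qm(G)$, which contains the space $\Hom(G)$ of homomorphisms to $\R$.

If a word in the commutator subgroup of the free group $F_m$ defines a surjective map $G^m \to G$, then $\qm(G) = 0$. Fournier-Facio showed that the remaining words impose no such restriction, even when taken all together. This answered a question of Casals-Ruiz, Garreta and de la Nuez Gonz\'alez \cite[Question 9.5]{CGN}.

\begin{thmA}[Quasimorphisms \cite{FF}]
\label{thm:A}
There is a countable group $G$ such that $\qm(G)/\Hom(G)$ is infinite-dimensional, and every $w \in F_m \setminus [F_m,F_m]$ defines a surjective word map $G^m \to G$. One can take $G = F_2^{\Q}$.
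\end{thmA}

Here $F_S^{\Q}$ is the \emph{free $\Q$-group} on a set $S$, that is, the free object among groups in which $x \mapsto x^k$ is bijective for all $k \geq 1$ \cite{Bau60}. In \cite{FF}, Theorem \ref{thm:A} is derived from the first of the following two results on \emph{stable commutator length} ($\scl$).

\begin{thmA}[Isometry \cite{FF}]
\label{thm:B}
For every set $S$, the inclusion $F_S \to F_S^{\Q}$ preserves the $\scl$ of all real chains, infinite values included.
\end{thmA}

\begin{thmA}[Positivity \cite{FF}]
\label{thm:C}
For every set $S$ and every $e \neq g \in F_S^{\Q}$, we have $\scl(g) > 0$.
\end{thmA}

The group $F_S^{\Q}$ is built from $F_S$ by repeatedly adjoining roots, so the problem is to understand one such step. In \cite{FF} this is done with the formula of Chen and Heuer for $\scl$ in graphs of groups \cite{CH}, or alternatively with an isometric embedding theorem of Marchand (see \cite[Remark 3.3]{FF}). Quasimorphisms are then obtained from Bavard duality and the Hahn--Banach theorem, and positivity from results on acylindrical actions on hyperbolic spaces.

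The proofs below use none of these. An element $z \in G$, viewed as a scalar matrix, already has an $n$-th root in the group of $n \times n$ monomial matrices over $G$:
\begin{equation}
\label{eq:root}
R_n(z) \coloneqq
\begin{pmatrix}
0 & e & & \\
 & \ddots & \ddots & \\
 & & 0 & e \\
z & & & 0
\end{pmatrix},
\qquad R_n(z)^n = zI.
\end{equation}
A quasimorphism on $G$ extends to this group by averaging over the non-zero entries. Moreover, if $gI$ is a product of $k$ commutators of monomial matrices, then multiplying its diagonal entries together exhibits $g^n$ as a product of $nk$ commutators in $G$. The first observation gives Theorem \ref{thm:A}, and the second gives Theorem \ref{thm:B}. Theorem \ref{thm:C} then follows by counting segments in a tree.

Apart from the basic properties of $\scl$ and of actions on trees, we quote only the classical construction of $F_S^{\Q}$ by amalgams. For the existence statement in Theorem \ref{thm:A} even that is unnecessary (Remark \ref{rem:direct}).

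\medskip

The three theorems are extended in \cite{FF} to $A$-completions, where $A$ is a subring of $\Q$. The groups treated there are not allowed to contain $\Z^2$. The matrix $R_n(z)$ commutes with every scalar that commutes with $z$, so we can drop this hypothesis at no cost.

\begin{thmA}[Completions]
\label{thm:D}
Let $G$ be a torsion-free CSA group and let $A$ be a subring of $\Q$.
\begin{enumerate}
\item The inclusion $G \to G^A$ is isometric for $\scl$.
\item Every homogeneous quasimorphism on $G$ extends to one on $G^A$.
\item If $\scl_G$ is positive on $G \setminus \{e\}$, then $\scl_{G^A}$ is positive on $G^A \setminus \{e\}$.
\end{enumerate}
\end{thmA}

The ingredients are old. Adjoining roots in wreath products goes back to Baumslag \cite{Bau59} and Levin \cite{Levin}; see \cite{BK} for the matrix form. Averaging over entries is a form of the transfer. The commutator count is an algebraic version of passing to a finite cover of a surface, which is also the mechanism behind Calegari's finite index formula \cite[Section 2.6]{Cal}. The quasimorphisms on trees are in the style of Brooks \cite{Brooks}, and sharper versions appear in \cite{CF,CFL}. The induction along the construction of $G^A$ is that of \cite{FF}. What is new here is the use of monomial matrices for the inductive step.

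\begin{out*}
Section \ref{sec:general} fixes definitions and records two elementary lemmas. The main argument is in Section \ref{sec:roots}. Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in Section \ref{sec:agroups}, and Theorem \ref{thm:A} in Section \ref{sec:theory}. Section \ref{sec:surfaces} recovers the isometrically embedded surface groups of \cite{FF}.
\end{out*}

\begin{notation*}
The identity of a group is $e$, and $[x,y] = xyx^{-1}y^{-1}$. The value $\infty$ counts as positive. Quasimorphisms are not assumed to be homogeneous unless we say so.
\end{notation*}

\section{Generalities on scl}
\label{sec:general}

A \emph{chain} on $G$ is a finite formal real combination of elements of $G$. We call it \emph{positive with $r$ terms} if it is written as $c = g_1 + \cdots + g_r$, with repetitions allowed. For such a chain, $\cl_G(c)$ is the least $k$ such that some product of conjugates $\prod_l t_l g_l t_l^{-1}$ is a product of $k$ commutators, or $\infty$ if there is no such $k$. The order of the terms is irrelevant. Put $c^{(m)} \coloneqq g_1^m + \cdots + g_r^m$ and
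\[\scl_G(c) \coloneqq \lim_{m \to \infty} \frac{\cl_G(c^{(m)})}{m}.\]
The limit is taken along those $m$ for which the numerator is finite, and is $\infty$ if there are none. The case $r = 1$ defines the $\scl$ of an element, which is invariant under conjugation. We use the following basic properties \cite[Section 2.6]{Cal}.
\begin{itemize}
\item For a positive chain $c$ with $r$ terms and $m \geq 1$,
\begin{equation}
\label{eq:basic}
\scl_G(mc) = \scl_G(c^{(m)}) = m \scl_G(c) \qquad \text{and} \qquad \scl_G(c) \leq \cl_G(c) + r.
\end{equation}
\item One extends $\scl_G$ to rational chains by reading $-g$ as $g^{-1}$ and rescaling, and then to real chains. It is a seminorm on the chains that vanish in $\HHH_1(G;\R)$, and is infinite on all others.
\item Homomorphisms do not increase $\scl$.
\end{itemize}

A homomorphism is \emph{isometric} if it preserves the $\scl$ of every real chain, finite or not. This can be tested before stabilising.

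\begin{lemma}
\label{lem:criterion}
An inclusion $G \leq H$ is isometric if and only if, for every positive chain $c$ on $G$ with $r$ terms,
\begin{equation}
\label{eq:criterion}
\scl_G(c) \leq \cl_H(c) + r.
\end{equation}
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:basic}. For sufficiency, apply \eqref{eq:criterion} to $c^{(m)}$, divide by $m$ and let $m \to \infty$. This gives $\scl_G(c) \leq \scl_H(c)$. So $\scl_G = \scl_H$ on positive chains, and hence on rational chains. In particular the inclusion is injective on $\HHH_1(-;\Q)$, hence on $\HHH_1(-;\R)$, so infinite values are preserved on all real chains. A real chain of finite $\scl_G$ lies in the span of finitely many rational chains of finite $\scl_G$. On this span the two seminorms agree on a dense set, so they are equal.
\end{proof}

The next lemma is a familiar step in the classification of surfaces; compare \cite{Culler}.

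\begin{lemma}
\label{lem:quadratic}
Let $w$ be a word in $d$ letters, each occurring exactly once with exponent $1$ and exactly once with exponent $-1$. Then $w$ is a product of at most $d/2$ commutators in the free group on these letters.
\end{lemma}

\begin{proof}
We induct on $d$, the case $d = 0$ being trivial. Choose a letter whose two occurrences are as close as possible. If they are adjacent, cancel them. Otherwise there is a symbol between them, and by minimality its inverse is not between them. So after a cyclic permutation, and after renaming letters and their inverses,
\[w = xyUx^{-1}Vy^{-1}W = [\,xyUx^{-1},\, VUx^{-1}\,] \cdot VUW.\]
The word $VUW$ satisfies the hypothesis with $d-2$ letters.
\end{proof}

\section{Iterated root extensions}
\label{sec:roots}

Let $\Mon_n(G)$ be the group of $n \times n$ matrices with exactly one non-zero entry in each row and column, these entries being elements of $G$. This is the permutational wreath product of $G$ with the symmetric group. We identify $G$ with the subgroup of scalar matrices $gI$.

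From now on \emph{entry} means non-zero entry. For $x \in \Mon_n(G)$, let $x_i$ be the entry in row $i$, and let $\pi_x(i)$ be its column. Then
\begin{equation}
\label{eq:product}
(xy)_i = x_i \, y_{\pi_x(i)},
\end{equation}
and $\pi_x$ is a permutation. It follows that \emph{the $n$ entries of a product of monomial matrices, taken together, use each entry of each factor exactly once}. The entries of $x^{-1}$ are the inverses of those of $x$.

Call an inclusion $G \leq H$ \emph{conservative} if it is isometric and every quasimorphism on $G$ extends to a quasimorphism on $H$ with the same defect.

\begin{proposition}
\label{prop:monomial}
For every group $G$ and every $n \geq 1$, the inclusion $G \leq \Mon_n(G)$ is conservative.
\end{proposition}

\begin{proof}
Given a quasimorphism $\varphi$ on $G$, define
\begin{equation}
\label{eq:average}
\widehat\varphi(x) \coloneqq \frac1n \sum_{i=1}^n \varphi(x_i).
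\end{equation}
This extends $\varphi$. By \eqref{eq:product}, the quantity $\widehat\varphi(xy) - \widehat\varphi(x) - \widehat\varphi(y)$ is the average of the $n$ numbers $\varphi(x_i y_{\pi_x(i)}) - \varphi(x_i) - \varphi(y_{\pi_x(i)})$. Hence $D(\widehat\varphi) = D(\varphi)$.

For the isometry, let $c = g_1 + \cdots + g_r$ be a positive chain on $G$, and suppose that
\[\prod_{l=1}^r t_l (g_l I) t_l^{-1} = \prod_{j=1}^k [u_j, v_j]
\qquad \text{with } t_l, u_j, v_j \in \Mon_n(G).\]
Each factor $t_l (g_l I) t_l^{-1}$ is diagonal, and its entries are conjugates of $g_l$. Let $p \in G$ be the product of the $n$ entries of the matrix above, from the first row to the last. Computed from the left-hand side, $p$ is a product of $nr$ conjugates, $n$ for each $g_l$. Computed from the right-hand side, $p$ is a word in the $2kn$ entries of the $u_j$ and $v_j$. Regard these as independent letters. Each occurs once with exponent $1$ and once with exponent $-1$, so by Lemma \ref{lem:quadratic}, $p$ is a product of at most $kn$ commutators in $G$. Thus $\cl_G(nc) \leq nk$, and \eqref{eq:basic} gives
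\[n \scl_G(c) = \scl_G(nc) \leq \cl_G(nc) + nr \leq n(k + r).\]
Dividing by $n$ yields \eqref{eq:criterion}.
\end{proof}

Let $z \in G$, let $n \geq 1$, and let $C \subset G$ be a set of elements that commute with $z$. We call
\[E = \langle G, t \mid t^n = z, \ [t,g] = e \text{ for all } g \in C \rangle\]
a \emph{root extension} of $G$. The case $C = \emptyset$ is the one that goes by this name in \cite{FF}.

\begin{corollary}
\label{cor:root}
A group $G$ embeds conservatively in each of its root extensions $E$.
\end{corollary}

\begin{proof}
The matrix $R_n(z)$ of \eqref{eq:root} is an $n$-th root of $zI$. Its entries are $e$ and $z$, so it commutes with $gI$ for all $g \in C$. Therefore $t \mapsto R_n(z)$ defines a homomorphism $E \to \Mon_n(G)$ that extends the inclusion of $G$. In particular $G$ embeds in $E$. Pulling back \eqref{eq:average} extends quasimorphisms to $E$ with the same defect, and for every chain $c$ on $G$,
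\[\scl_G(c) \geq \scl_E(c) \geq \scl_{\Mon_n(G)}(c) = \scl_G(c). \qedhere\]
\end{proof}

A \emph{tower} is an increasing family of groups $(G_j)_{j \leq \alpha}$, indexed by ordinals, such that $G_\beta = \bigcup_{j < \beta} G_j$ at each limit ordinal $\beta$. If every $G_{j+1}$ is a root extension of $G_j$, we say that $G_\alpha$ is an \emph{iterated root extension} of $G_0$.

\begin{example}
\label{ex:amalgam}
Let $B$ be an abelian group, and let $Z$ be a common subgroup of $G$ and $B$ such that $B/Z$ is torsion. Then $G *_Z B$ is an iterated root extension of $G$.

To see this, adjoin the elements of $B$ to $Z$ one at a time, obtaining a tower $(B_j)$ from $Z$ to $B$. Suppose that $B_{j+1} = \langle B_j, t \rangle$, where $t$ has order $n$ modulo $B_j$, and put $z = t^n \in B_j$. Every element of $B_{j+1}$ is uniquely of the form $bt^i$ with $b \in B_j$ and $0 \leq i < n$. So $B_{j+1}$ is presented over $B_j$ by the relations $t^n = z$ and $[t,b] = e$ for $b \in B_j$. Hence $G *_Z B_{j+1}$ is a root extension of $G *_Z B_j$, with $C = B_j$, and these amalgams form the required tower.
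\end{example}

\begin{theorem}
\label{thm:iterated}
If $G_\alpha$ is an iterated root extension of $G_0$, then $G_0 \leq G_\alpha$ is conservative.
\end{theorem}

\begin{proof}
Extend a given quasimorphism up the tower, using Corollary \ref{cor:root} at successor ordinals and taking unions at limit ordinals. The defect never changes.

The inclusion $G_0 \leq G_j$ is isometric by induction on $j$. At successors, use Corollary \ref{cor:root}. At a limit $\beta$, an equation that realises a finite value of $\cl_{G_\beta}(c)$ involves finitely many elements, so it holds in some $G_j$ with $j < \beta$. Thus \eqref{eq:criterion} passes from the $G_j$ to $G_\beta$.
\end{proof}

\section{\texorpdfstring{$A$}{A}-groups}
\label{sec:agroups}

Let $A$ be a subring of $\Q$. An \emph{$A$-group} is a group in which $x \mapsto x^k$ is bijective for every positive integer $k$ that is invertible in $A$. The \emph{$A$-completion} $G \to G^A$ is the universal homomorphism from $G$ to an $A$-group. For $G = F_S$ and $A = \Q$, it is the free $\Q$-group.

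A subgroup $Z \leq G$ is \emph{malnormal} if distinct cosets $aZ \neq bZ$ satisfy $aZa^{-1} \cap bZb^{-1} = \{e\}$. A group is \emph{CSA} if the centraliser of each non-identity element is abelian and malnormal. Free groups and torsion-free hyperbolic groups are CSA \cite{MR}. In a torsion-free CSA group, no $g \neq e$ is conjugate to its inverse. Indeed, if $hgh^{-1} = g^{-1}$, then malnormality puts $h$ in the centraliser of $g$, so $g^2 = e$.

We quote the standard construction of $G^A$, due to Baumslag for free groups \cite{Bau60} and to Myasnikov and Remeslennikov in general.

\begin{theorem}[{\cite[Theorems 5 and 8, Lemmas 4 and 6]{MR}}]
\label{thm:construction}
Let $G$ be a torsion-free CSA group. There is a tower $(G_j)_{j \leq \alpha}$ of torsion-free CSA groups from $G_0 = G$ to $G_\alpha = G^A$, in which
\[G_{j+1} = G_j *_{Z_j} (Z_j \otimes A)\]
and $Z_j$ is the centraliser in $G_j$ of a non-identity element. Any such centraliser in $G$ that is not already an $A$-module may be chosen as $Z_0$.
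\end{theorem}

The quotients $(Z_j \otimes A)/Z_j$ are torsion. By Example \ref{ex:amalgam}, $G^A$ is therefore an iterated root extension of each $G_j$, and Theorem \ref{thm:iterated} shows that
\begin{equation}
\label{eq:stages}
G_j \leq G^A \text{ is conservative for every } j \leq \alpha.
\end{equation}
This already contains Theorem \ref{thm:B}. For positivity we need one more lemma. It is known with a better bound \cite{CFL}, but the qualitative statement has a short proof.

\begin{lemma}
\label{lem:tree}
Let $P$ act on a simplicial tree, in such a way that only the identity fixes a segment of length $3$ pointwise. If $g \in P$ is hyperbolic and is not conjugate to $g^{-1}$, then $\scl_P(g) > 0$.
\end{lemma}

\begin{proof}
Let $\ell \geq 1$ be the translation length of $g$, and let $L$ be its axis, oriented in the direction of translation. Fix a vertex $v \in L$, and let $\sigma \subset L$ be the positively oriented segment of length $s = \ell + 3$ that starts at $v$. A \emph{copy} is an oriented segment in the $P$-orbit of $\sigma$.

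For vertices $p$ and $q$, let $f(p,q)$ be the number of copies in $[p,q]$ that point towards $q$, minus the number that point towards $p$. The function $f$ is $P$-invariant and antisymmetric. If $o$ is a vertex of $[p,q]$, then fewer than $s$ subsegments of length $s$ contain $o$ in their interior, so $|f(p,q) - f(p,o) - f(o,q)| \leq s$. Cutting the three sides of a triangle at its median, we see that
\[\psi(h) \coloneqq f(v,hv)\]
has defect at most $3s$. Also $\psi(h^{-1}) = -\psi(h)$, so $|\psi| \leq 12sk$ on products of $k$ commutators.

Suppose that a copy $h\sigma$ lies in $L$ with the negative orientation. Then both $hgh^{-1}$ and $g^{-1}$ shift the first three edges of $h\sigma$ forward along $h\sigma$ by $\ell$. They agree on a segment of length $3$, so they are equal, contrary to the hypothesis. Hence all copies in $L$ are positively oriented. The segment $[v,g^m v]$ contains the copies $g^i\sigma$ for $0 \leq i \leq m-4$, so
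\[m - 3 \leq \psi(g^m) \leq 12 s \cl_P(g^m).\]
It follows that $\scl_P(g) \geq 1/(12s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The first item is \eqref{eq:stages} with $j = 0$. For the second, extend $\varphi \in \qm(G)$ to a quasimorphism $\psi$ on $G^A$, again by \eqref{eq:stages}. Its \emph{homogenisation} $g \mapsto \lim_m \psi(g^m)/m$ belongs to $\qm(G^A)$ \cite[Section 2.2]{Cal}, and still restricts to $\varphi$.

Suppose that the third item fails. Let $j$ be least such that $G_j$ contains an element $g \neq e$ with $\scl_{G^A}(g) = 0$. By \eqref{eq:stages}, also $\scl_{G_j}(g) = 0$. So $j \neq 0$, and by minimality $j$ is not a limit. Write $j = i+1$, and let $G_j = G_i *_{Z_i} (Z_i \otimes A)$ act on its Bass--Serre tree.

If $g$ were conjugate into one of the two factors, then a positive power of $g$ would be conjugate into $G_i$. This power is non-trivial and has vanishing $\scl$, contradicting the choice of $j$. So $g$ is hyperbolic. It is not conjugate to $g^{-1}$, because $G_j$ is torsion-free and CSA. Finally, a segment of length $3$ has an interior vertex in the orbit of the vertex $G_i$. Up to translation, the two edges of the segment at that vertex are distinct cosets $aZ_i$ and $bZ_i$ with $a,b \in G_i$, and their stabilisers meet trivially by malnormality. Lemma \ref{lem:tree} now gives $\scl_{G_j}(g) > 0$, a contradiction.
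\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
The group $F_S$ is torsion-free and CSA. It acts freely on its Cayley tree, with every non-identity element hyperbolic, so $\scl$ is positive on $F_S \setminus \{e\}$ by Lemma \ref{lem:tree}. Apply Theorem \ref{thm:D} with $A = \Q$.
\end{proof}

\begin{remark}
Theorem \ref{thm:D} also contains the statements on a non-cyclic torsion-free hyperbolic group $G$ in \cite[Corollary 4.2]{FF}. As there, the inputs are that $\scl_G$ is positive on $G \setminus \{e\}$ \cite{CF} and that $\qm(G)/\Hom(G)$ is infinite-dimensional \cite{EF}.
\end{remark}

\section{Positive theory}
\label{sec:theory}

The following fact is due to Brooks \cite{Brooks}. We recall the proof of Rolli \cite{Rolli}.

\begin{lemma}
\label{lem:free}
If $|S| \geq 2$, then $\qm(F_S)/\Hom(F_S)$ is infinite-dimensional.
\end{lemma}

\begin{proof}
Fix distinct $a,b \in S$. Split each reduced word into \emph{syllables}, that is, maximal powers of a single generator. For $k \geq 1$, let $\psi_k$ count the syllables equal to $a^k$, minus those equal to $a^{-k}$. When two words are multiplied, some syllables cancel in inverse pairs and at most one further pair merges, so $D(\psi_k) \leq 3$. The homogenisation $\varphi_k$ vanishes on $S$, and $\varphi_k(a^l b) = \delta_{kl}$ for $l \geq 1$. If a linear combination of the $\varphi_k$ is a homomorphism, then it is zero because it vanishes on $S$. Evaluating on the elements $a^l b$ shows that all its coefficients are zero.
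\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $G = F_S^{\Q}$, where $|S| \geq 2$. By Theorem \ref{thm:D}, restriction induces a surjection $\qm(G)/\Hom(G) \to \qm(F_S)/\Hom(F_S)$, and the target is infinite-dimensional. If $S$ is countable then so is $G$, being generated from $S$ by products, inverses and unique roots.

A word $w \notin [F_m,F_m]$ has exponent sum $k \neq 0$ in some variable. Setting the other variables equal to $e$ turns its word map into $x \mapsto x^k$, which is onto.
\end{proof}

In particular, $G$ satisfies the positive sentence $\forall x \, \exists y \colon y^2 = x$, which fails in free groups. This is how Theorem \ref{thm:A} answers the question of \cite{CGN}; see \cite[Section 5]{FF}.

\begin{remark}
\label{rem:direct}
If any countable example will do, then \eqref{eq:root}, \eqref{eq:average} and Lemma \ref{lem:free} suffice. Put
\[H_1 = F_2, \qquad H_n = \Mon_n(H_{n-1}), \qquad H = \bigcup_{n \geq 1} H_n.\]
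The group $H$ is countable. Given $z \in H$ and $k \geq 1$, choose a multiple $n$ of $k$ such that $z \in H_{n-1}$. Then $R_n(z)^{n/k}$ is a $k$-th root of $z$, so the word maps in question are surjective. Repeated averaging extends each $\varphi \in \qm(F_2)$ to $H$ with the same defect. After homogenising, we find that $\qm(H)/\Hom(H)$ surjects onto $\qm(F_2)/\Hom(F_2)$.
\end{remark}

\section{Surface groups}
\label{sec:surfaces}

The remaining theorem in the introduction of \cite{FF} is deduced as it is there, with Theorem \ref{thm:iterated} supplying the isometry. For $m \geq 1$, let $z = [a_1,b_1] \cdots [a_m,b_m] \in F_{2m}$. Then $K_{2m+1} = \langle F_{2m}, t \mid t^2 = z \rangle$ is the fundamental group of the connected sum of $2m+1$ projective planes.

\begin{corollary}[\cite{FF}]
The group $K_{2m+1}$ embeds isometrically in $F_{2m}^{\Q}$.
\end{corollary}

\begin{proof}
Since $z$ is not a proper power, it generates its centraliser, and we may take $Z_0 = \langle z \rangle$ in Theorem \ref{thm:construction}. Then $G_1 = F_{2m} *_{z = 1} \Q = K_{2m+1} *_{t = 1/2} \Q$. The inclusion $K_{2m+1} \leq G_1$ is isometric by Example \ref{ex:amalgam} and Theorem \ref{thm:iterated}, and $G_1 \leq F_{2m}^{\Q}$ is isometric by \eqref{eq:stages}.
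\end{proof}

We make no claim about the conjecture of \cite{FF} that $\scl$ is rational on free $\Q$-groups.

\end{document}
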